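\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{claimproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}

\newcommand{\bn}{\mathrm{bn}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Ff}{\mathbb{F}}
\let\le\leqslant
\let\ge\geqslant

\title{Basis Number of Graphs Excluding Induced Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
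The \emph{basis number} of a graph is the least $k$ such that its cycle space has a basis covering no edge more than $k$ times. Geniet and Giocanti showed that a monotone class has bounded basis number exactly when it excludes a minor, and raised the corresponding problem for hereditary classes. We solve it for all classes that exclude a topological minor, and in particular for all classes of bounded degree: such a hereditary class has bounded basis number if and only if it excludes an induced minor.

The main step is a decomposition of the cycle space of an arbitrary graph of bounded degree. It is generated by boundedly many induced subgraphs in which the vertices of degree at least three form small components.

We also prove that graphs of clique-width $k$ have basis number $O(k^5)$, answering a question of Geniet and Giocanti. The characterisation for arbitrary hereditary classes remains open.
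\end{abstract}

\section{Introduction}

The \emph{cycle space} $Z(G)$ of a graph $G$ is the $\Ff_2$-vector space of edge sets in which every vertex has even degree. The \emph{congestion} of a family of edge sets is the largest number of its members that share an edge. The \emph{basis number} $\bn(G)$, introduced by Schmeichel~\cite{Sch81}, is the least congestion of a basis of $Z(G)$.

By a theorem of Mac Lane~\cite{ML37}, the graphs with $\bn(G)\le 2$ are the planar graphs. At the other extreme, cubic graphs of large girth have large basis number~\cite{Sch81}. Improving a bound of Freedman and Hastings~\cite{FH21}, Knauer~\cite{Kna26} proved that $n$-vertex graphs have basis number $O(\log n)$, and that graphs of Euler genus $g$ have basis number $O(\log g)$. Our starting point is the following theorem. Its polynomial bound relies on~\cite{GSW25,MMY26}.

\begin{theorem}[{Geniet and Giocanti~\cite[Theorem~1.3 and Corollary~1.10]{GG26}}]\label{thm:GG}
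There is a polynomial $p$ such that every $K_t$-minor-free graph has basis number at most $p(t)$.
\end{theorem}

This determines which \emph{monotone} classes (those closed under subgraphs) have bounded basis number: they are the ones that exclude a minor. For \emph{hereditary} classes, which are only closed under induced subgraphs, excluding a minor is no longer necessary. Complete graphs have basis number at most $3$~\cite{Sch81}. Even in bounded degree, grids with both diagonals added in each square have bounded basis number and contain every graph as a minor.

The relevant containment relation is now the \emph{induced minor} relation, in which one may delete vertices and contract edges, but may not delete edges. Geniet and Giocanti~\cite[Section~8.2]{GG26} proposed studying hereditary classes, while regarding a full characterisation as out of reach. Our main result shows that excluding an induced minor suffices as soon as some topological minor is excluded.

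\begin{theorem}\label{thm:main}
There are a constant $c$ and a function $f$ such that the following holds for every integer $s$ and every graph $H$. If $G$ contains neither $K_s$ as a topological minor nor $H$ as an induced minor, then $\bn(G)\le f(s)\cdot|H|^c$.
\end{theorem}

Excluding an induced minor is also necessary (see Lemma~\ref{lem:necessary}), so we obtain a characterisation.

\begin{corollary}\label{cor:char}
Let $\Cc$ be a hereditary class that excludes some topological minor, for instance a hereditary class of bounded degree. Then $\Cc$ has bounded basis number if and only if it excludes some graph as an induced minor.
\end{corollary}

A $K_t$-minor-free graph satisfies both hypotheses of Theorem~\ref{thm:main}. Thus Theorem~\ref{thm:main} extends the boundedness statement of Theorem~\ref{thm:GG}, which it uses as an ingredient, to classes that may contain every graph as a minor.

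The heart of the proof is a statement about all graphs of bounded degree, with no excluded structure. A \emph{clump} of a graph is the vertex set of a connected component of the subgraph induced by the vertices of degree at least $3$.

\begin{theorem}\label{thm:clumps}
Let $\Delta\ge2$. Every graph $G$ of maximum degree at most $\Delta$ has a family $\Fc$ of at most $2^{\Delta^{242}}$ induced subgraphs such that $Z(G)=\sum_{F\in\Fc}Z(F)$, and every clump of every $F\in\Fc$ has at most $\Delta^{80}$ vertices.
\end{theorem}

We make no attempt to optimise the exponents. Finally, we treat a family of dense classes, for which the question was asked explicitly in~\cite[Section~8.2]{GG26}.

\begin{theorem}\label{thm:cw}
Every graph of clique-width at most $k$ has basis number $O(k^5)$.
\end{theorem}

We believe that Corollary~\ref{cor:char} holds for every hereditary class. We do not prove this, and Section~\ref{sec:discussion} explains where our method stops.

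\subsection{Overview of the proof of Theorem~\ref{thm:main}}

A minor model fails to be induced when it has unwanted edges between its branch sets. An unwanted connection is harmless if it runs through a vertex of degree $2$, since that vertex can be deleted. So if $G$ excludes an induced minor, then contracting its clumps produces a graph that excludes a minor. When clumps and degrees are bounded, the contraction can be undone at bounded cost. Hence Theorems~\ref{thm:GG} and~\ref{thm:clumps} together settle the case of bounded degree.

To prove Theorem~\ref{thm:clumps} we follow the scheme of Korhonen's grid induced minor theorem~\cite{Kor23}. One contracts balls around a set of distant vertices, passes to a subgraph of small degree, and replaces each ball by a minimal connected set joining the few remaining edges. This is repeated for each class of a colouring of the vertices. Korhonen has to preserve large treewidth, and a single subgraph given by a theorem of Chekuri and Chuzhoy~\cite{CC15} does this. We have to preserve the entire cycle space, which no single sparser subgraph can do.

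The new ingredient is that \emph{two} subgraphs suffice to make progress everywhere at once. In any graph, one can find two subgraphs that together generate the cycle space, and in each of which every vertex of large degree has lost an edge. We prove this with Rado's theorem on independent transversals.

To go beyond bounded degree, we use the structure theorem of Grohe and Marx~\cite{GM15}. The glueing theorem of~\cite{GG26} does not apply to it directly, because it requires a monotone class of torsos with bounded basis number. We show that the auxiliary graphs in its proof inherit the excluded induced minor, which is enough for our purpose.

\paragraph{Structure of the paper}
Section~\ref{sec:prelim} contains definitions and two elementary lemmas. Section~\ref{sec:two} proves the statement on two subgraphs, and Section~\ref{sec:degree} derives Theorem~\ref{thm:clumps} and the bounded degree case. Theorem~\ref{thm:main} is proved in Section~\ref{sec:top}, and Theorem~\ref{thm:cw} in Section~\ref{sec:cw}. Section~\ref{sec:discussion} discusses what remains open.

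\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

Graphs are finite and simple, while \emph{multigraphs} may have loops and parallel edges. A set of vertices is \emph{connected} if it induces a non-empty connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. A \emph{cut} is the set of all edges between a vertex set and its complement. We use the standard fact that the cuts are exactly the edge sets orthogonal to the cycle space.

An \emph{induced model} of $H$ in $G$ is a family $(B_u)_{u\in V(H)}$ of disjoint connected sets such that $B_u$ and $B_v$ are adjacent if and only if $uv\in E(H)$. If one exists, $H$ is an \emph{induced minor} of $G$. We write $H^{(k)}$ for the graph obtained from $H$ by subdividing every edge $k$ times.

For $t\ge4$, let $\Ic_t$ be the hereditary class of graphs that do not contain $K_t^{(1)}$ as an induced minor. Every graph with at most $t$ vertices is an induced minor of $K_t^{(1)}$. Hence a graph that excludes $H$ as an induced minor belongs to $\Ic_t$ for $t=\max(|H|,4)$.

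If $\Xc$ is a family of disjoint connected sets of $G$, then $G/\Xc$ is the loopless multigraph obtained by contracting each $X\in\Xc$ to a vertex. The edges inside the sets $X$ are discarded and all other edges are kept, so $E(G/\Xc)\subseteq E(G)$.

\subsection{Basis number}

The definitions of $Z(G)$ and $\bn(G)$ apply to multigraphs, and subdividing edges does not change the basis number. Any generating family contains a basis. Therefore, for subgraphs $G_1,\dots,G_N$ of $G$,
\begin{equation}\label{eq:sum}
Z(G)=\sum_{i=1}^N Z(G_i)\quad\text{implies}\quad \bn(G)\le\sum_{i=1}^N\bn(G_i).
\end{equation}
By \cite[Lemma~2.4]{GG26}, every vertex $v$ satisfies
\begin{equation}\label{eq:apex}
\bn(G)\le\bn(G-v)+2.
\end{equation}

\begin{lemma}\label{lem:contract}
Let $\Xc$ be a family of disjoint connected sets of a graph $G$, and put $\pi(C)=C\cap E(G/\Xc)$ for $C\in Z(G)$.
\begin{enumerate}
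\item[(1)] The map $\pi$ is a linear surjection from $Z(G)$ to $Z(G/\Xc)$ with kernel $\sum_{X\in\Xc}Z(G[X])$. In particular, $\bn(G/\Xc)\le\bn(G)$.
\item[(2)] Let $C'\in Z(G/\Xc)$. For each $X\in\Xc$, let $K_X\subseteq X$ be connected or empty, and suppose that it contains every vertex of $X$ incident with an edge of $C'$. Then $C'$ has a preimage whose additional edges lie in the graphs $G[K_X]$.
\item[(3)] Let $q,\Delta\ge1$. If $G$ has maximum degree at most $\Delta$ and $|X|\le q$ for all $X\in\Xc$, then $\bn(G)\le q\Delta\,(\bn(G/\Xc)+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), an even number of vertices of each $X$ have odd degree in $C'$. Pair them up, and add to $C'$ a path of $G[K_X]$ for each pair. This gives the required preimage, and shows that $\pi$ is onto. The rest of (1) is immediate, since the image of a basis is a generating family whose congestion is no larger.

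For (3), lift an optimal basis of $Z(G/\Xc)$ using (2), taking $K_X=\varnothing$ whenever possible. At most $q\Delta$ edges leave $X$, so at most $q\Delta\,\bn(G/\Xc)$ of the lifts use an edge of $G[X]$. Add a basis of each $Z(G[X])$, which has at most $q\Delta$ elements. By (1), the resulting family generates $Z(G)$.
\end{proof}

Part (1) keeps parallel edges, whereas the induced minor relation ignores them. The necessity in Corollary~\ref{cor:char} therefore needs a short argument.

\begin{lemma}\label{lem:necessary}
Every hereditary class of bounded basis number excludes some graph as an induced minor.
\end{lemma}

\begin{proof}
Choose a graph $H$ whose basis number exceeds that of every graph in the class. Suppose that a graph $G$ in the class has an induced model $(B_u)$ of $H^{(2)}$. Let $uxyv$ be the path replacing an edge $uv$ of $H$. In $G[B_x\cup B_y]$, take a shortest path $p_1\dots p_m$ from a vertex with a neighbour in $B_u$ to a vertex with a neighbour in $B_v$. It is an induced path, and $m\ge2$ because $p_1\in B_x$ and $p_m\in B_y$. Add $p_1$ to $B_u$, and add $p_2,\dots,p_m$ to $B_v$.

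After doing this for all edges of $H$, we have a family $\Xc$ of disjoint connected sets indexed by $V(H)$. There is exactly one edge between the sets of two adjacent vertices, and none between any other two sets. So the subgraph $G'$ induced by their union satisfies $G'/\Xc\cong H$. Lemma~\ref{lem:contract} gives $\bn(G')\ge\bn(H)$, a contradiction.
\end{proof}

\subsection{Tree-decompositions}

We use the terminology of~\cite{BP16,GG26}. Let $(T,\beta)$ be a tree-decomposition of $G$, with $T$ rooted. The \emph{adhesion} $\sigma(x)$ of a node $x$ is the set of vertices that $\beta(x)$ shares with the bag of its parent, and is empty at the root. The decomposition has \emph{adhesion at most $k$} if $|\sigma(x)|\le k$ for all $x$. The \emph{component} $\alpha(x)$ is the set of vertices outside $\sigma(x)$ that lie in the bag of $x$ or of a descendant of $x$.

The \emph{torso} of $x$ is obtained from $G[\beta(x)]$ by making a clique of $\sigma(x)$, and of $\sigma(y)$ for each child $y$ of $x$. Deleting $\sigma(x)$ from the torso gives the \emph{marginal graph} of $x$. The decomposition is \emph{sane} if, for every node $x$, we have $\beta(x)\ne\sigma(x)$, the set $\alpha(x)$ is connected, and the neighbourhood of $\alpha(x)$ is exactly $\sigma(x)$.

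Let $X\subseteq V(T)$ contain the root. The \emph{quotient} by $X$ is the tree-decomposition obtained by merging each node outside $X$ into its nearest ancestor in $X$. A node of $X$ has the same adhesion and the same component in both decompositions.

A family of paths of $G$ \emph{captures the adhesions} if it contains a $uv$-path for each node $x$ and each pair $\{u,v\}\subseteq\sigma(x)$. The paths are indexed by these triples $(x,u,v)$, and are counted with multiplicity in the congestion.

\section{Lowering degrees with two subgraphs}\label{sec:two}

This section concerns arbitrary loopless multigraphs. We need Rado's theorem~\cite{Rad42}: given finite sets of vectors $A_1,\dots,A_n$, one can choose linearly independent vectors $a_1\in A_1,\dots,a_n\in A_n$, provided that for every $j$, the union of any $j$ of the sets has rank at least $j$.

\begin{lemma}\label{lem:two}
Every loopless multigraph $G$ has spanning subgraphs $G_1,G_2$ such that $Z(G)=Z(G_1)+Z(G_2)$, and every vertex of degree at least $14$ in $G$ has strictly smaller degree in both $G_1$ and $G_2$.
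\end{lemma}

\begin{proof}
Bridges lie in no cycle, so we omit them from both subgraphs. This takes care of their endpoints. Treating the remaining components separately, we may assume that $G$ is $2$-edge-connected. Fix a vertex $r$.

Each edge $e$ defines a non-zero linear form $e^*$ on $Z(G)$, with $e^*(C)=1$ if and only if $e\in C$. Distinct edges $e,e'$ define the same form exactly when $\{e,e'\}$ is a cut. We call the set of all edges defining a given form a \emph{series class}. Our aim is to find two edges at each vertex of large degree so that all the corresponding forms are independent.

The first claim is the count behind Jaeger's covering of a $3$-edge-connected graph by three cotrees~\cite{Jae79}.

\begin{claim}\label{cl:rank}
Any $m$ distinct forms $e^*$ have rank at least $m/3$.
\end{claim}

\begin{claimproof}
Let $F$ be a set of $m$ edges with distinct forms. Contract all edges outside $F$, keeping every edge of $F$ even if it becomes a loop. We obtain a connected multigraph $G_F$ with edge set $F$ and, say, $n$ vertices. As in Lemma~\ref{lem:contract}, restriction to $F$ maps $Z(G)$ onto $Z(G_F)$. So the rank in question is $\dim Z(G_F)=m-n+1$.

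A non-empty cut of $G_F$ is a cut of $G$ contained in $F$, and hence has at least three edges. Thus either $n=1$ or $3n\le2m$. In both cases $m-n+1\ge m/3$.
\end{claimproof}

A series class may meet many vertices, so we next choose which of them may use it. An \emph{incidence} is a pair $(v,e)$ where $v$ is an endpoint of $e$. Call it \emph{blocked} if $e$ belongs to a cut of size $2$ that separates $v$ from $r$, and \emph{free} otherwise.

\begin{claim}\label{cl:free}
Each vertex is in at most two blocked incidences. The edges of each series class are in at most two free incidences in total.
\end{claim}

\begin{claimproof}
No incidence at $r$ is blocked. For $v\ne r$, take two edge-disjoint paths from $v$ to $r$. A cut of size $2$ separating $v$ from $r$ consists of one edge from each path. So if $(v,e)$ is blocked, then $e$ is the first edge of one of the two paths.

Now let $\Sigma$ be a series class with $k$ edges. The case $k=1$ is trivial, so assume $k\ge2$. A cycle $C$ through one edge of $\Sigma$ contains all of $\Sigma$. Removing $\Sigma$ splits $C$ into paths $Q_1,\dots,Q_k$, some of which may be single vertices. The two edges of $C$ that leave $Q_i$ belong to $\Sigma$, so they form a cut. Let $S_i$ be the side of this cut that contains $Q_i$.

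The cycle $C$ crosses the cut only at these two edges, so $S_i\cap V(C)=V(Q_i)$. Every component of $G[S_i]$ is incident with an edge of the cut, and hence meets $Q_i$. It follows that $S_i$ is the component of $G-\Sigma$ containing $Q_i$, and that $S_1,\dots,S_k$ are disjoint. Each $S_i$ contains exactly two of the $2k$ incidences of $\Sigma$, and both are blocked unless $r\in S_i$.
\end{claimproof}

Let $U$ be the set of vertices of degree at least $14$. For $v\in U$, put
\[A_v=\{e^*:(v,e)\text{ is a free incidence}\}.\]
Consider any $S\subseteq U$. By Claim~\ref{cl:free}, there are at least $12|S|$ free incidences at vertices of $S$, and they involve at least $6|S|$ series classes. By Claim~\ref{cl:rank}, the set $\bigcup_{v\in S}A_v$ has rank at least $2|S|$.

Apply Rado's theorem to the family in which each $A_v$ is listed twice. We obtain edges $e_v^1,e_v^2$ incident with $v$, for each $v\in U$, such that the $2|U|$ corresponding forms are linearly independent. For $j\in\{1,2\}$, let $D_j=\{e_v^j:v\in U\}$ and $G_j=G-D_j$. Every vertex of $U$ loses an edge in each $G_j$.

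Finally, let $C\in Z(G)$. By independence, the chosen forms can take any prescribed values. So there is $C_1\in Z(G)$ that avoids $D_1$ and agrees with $C$ on $D_2$. Then $C_1\in Z(G_1)$ and $C+C_1\in Z(G_2)$.
\end{proof}

Applying Lemma~\ref{lem:two} recursively to depth $D$ gives the following.

\begin{corollary}\label{cor:thirteen}
Every loopless multigraph $G$ of maximum degree at most $D$ has spanning subgraphs $G_1,\dots,G_{2^D}$ of maximum degree at most $13$ such that $Z(G)=\sum_j Z(G_j)$.
\end{corollary}

\section{The bounded degree case}\label{sec:degree}

The subgraphs given by Corollary~\ref{cor:thirteen} are not induced. We now use them to find induced subgraphs with small clumps. Throughout this section, $\Delta\ge2$.

\subsection{Proof of Theorem~\ref{thm:clumps}}

We start with a standard type of bound on minimal connected sets.

\begin{lemma}\label{lem:steiner}
Let $K$ be a connected graph, and let $R$ be a non-empty set of at most $k$ vertices that is contained in no proper connected induced subgraph of $K$. Then at most $6k$ vertices of $K$ have degree at least $3$.
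\end{lemma}

\begin{proof}
Let $T$ be a spanning tree of $K$. By minimality, all leaves of $T$ are in $R$. Let $S$ consist of $R$ and of the vertices of degree at least $3$ in $T$, so that $|S|\le2k$. Every other vertex has degree $2$ in $T$, and suppressing these vertices leaves a tree on $S$. Hence the degrees in $T$ of the vertices of $S$ sum to at most $4k$.

Suppose that $x\notin S$ has degree at least $3$ in $K$. Then $x$ is incident with an edge $xy\notin E(T)$. Let $z$ be the neighbour of $x$ on the path of $T$ from $x$ to $y$, and note that $z\ne y$. If $z\notin S$, then $T-z$ has two components, which are joined by $xy$. In that case $K-z$ is connected and contains $R$, a contradiction. So $x$ is a neighbour in $T$ of a vertex of $S$, and there are at most $4k$ such vertices $x$.
\end{proof}

Call a vertex $v$ \emph{tame} in $G$ if at most $78$ vertices within distance $78$ of $v$ have degree at least $3$. A tame vertex remains tame in every induced subgraph that contains it. If all vertices of $G$ are tame, then every clump of $G$ has at most $78$ vertices. Indeed, a larger clump contains a connected set of $79$ vertices, and these are all within distance $78$ of each other.

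\begin{lemma}\label{lem:step}
Let $G$ have maximum degree at most $\Delta$, let $I$ be a set of vertices at pairwise distance at least $160$, and let $N=2^{\Delta^{81}}$. Then $G$ has induced subgraphs $G_0,G_1,\dots,G_N$ such that:
\begin{enumerate}
\item[(1)] $Z(G)=\sum_{j=0}^N Z(G_j)$;
\item[(2)] every component of $G_0$ has at most $\Delta^{80}$ vertices;
\item[(3)] for $j\ge1$, every vertex of $I\cap V(G_j)$ is tame in $G_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\in I$, let $B_v$ be the ball of radius $79$ around $v$. These balls are connected, disjoint and pairwise non-adjacent, and each has at most $\Delta^{80}$ vertices. Let $G_0$ be induced by their union. Then (2) holds.

Let $G'=G/\{B_v:v\in I\}$, which has maximum degree at most $\Delta^{81}$. Corollary~\ref{cor:thirteen} gives spanning subgraphs $G'_1,\dots,G'_N$ of $G'$, of maximum degree at most $13$, whose cycle spaces generate $Z(G')$.

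For $j\ge1$ and $v\in I$, let $R_{j,v}$ be the set of vertices of $B_v$ that are incident with an edge of $G'_j$. We have $|R_{j,v}|\le13$. Choose a minimal connected set $K_{j,v}$ with $R_{j,v}\subseteq K_{j,v}\subseteq B_v$, taking $K_{j,v}=\varnothing$ if $R_{j,v}$ is empty. Define $G_j$ by deleting from $G$ the vertices of $B_v\setminus K_{j,v}$, for all $v\in I$.

To prove (1), let $C\in Z(G)$, and let $\pi\colon Z(G)\to Z(G')$ be the map of Lemma~\ref{lem:contract}. Write $\pi(C)=\sum_{j\ge1}C'_j$ with $C'_j\in Z(G'_j)$. Every edge of $G'_j$ is an edge of $G_j$, so Lemma~\ref{lem:contract}(2) gives $C_j\in Z(G_j)$ with $\pi(C_j)=C'_j$. Then $C+\sum_{j\ge1}C_j$ lies in the kernel of $\pi$, which is $Z(G_0)$.

To prove (3), let $v\in I\cap V(G_j)$, and let $u$ be within distance $78$ of $v$ in $G_j$. Then $u$ and all its neighbours in $G$ lie in $B_v$. Hence $u\in K_{j,v}$, and $u$ has the same degree in $G_j$ as in $G[K_{j,v}]$. By Lemma~\ref{lem:steiner}, at most $6\cdot13=78$ such vertices $u$ have degree at least $3$.
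\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clumps}]
A ball of radius $159$ has at most $q=\Delta^{160}$ vertices. So we can greedily partition $V(G)$ into sets $I_1,\dots,I_q$, each consisting of vertices at pairwise distance at least $160$. Let $N=2^{\Delta^{81}}$.

We construct families $\Fc_0,\dots,\Fc_q$ of induced subgraphs of $G$, with $|\Fc_i|\le(N+1)^i$ and $Z(G)=\sum_{F\in\Fc_i}Z(F)$. Each $F\in\Fc_i$ will satisfy one of the following:
\begin{enumerate}
\item[(a)] every component of $F$ has at most $\Delta^{80}$ vertices;
\item[(b)] every vertex of $F$ that belongs to $I_1\cup\dots\cup I_i$ is tame in $F$.
\end{enumerate}
Start with $\Fc_0=\{G\}$. To obtain $\Fc_{i+1}$ from $\Fc_i$, keep the graphs that satisfy (a). Replace every other graph $F$ by the $N+1$ graphs that Lemma~\ref{lem:step} gives for $F$ and $I_{i+1}\cap V(F)$. The lemma applies because distances in $F$ are at least as large as in $G$. The invariant is preserved because tame vertices remain tame.

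Every clump of a graph in $\Fc_q$ has at most $\max(\Delta^{80},78)=\Delta^{80}$ vertices, and $|\Fc_q|\le(N+1)^q\le2^{\Delta^{242}}$.
\end{proof}

\subsection{From induced minors to minors}

\begin{lemma}\label{lem:minor}
Let $G\in\Ic_t$, and let $\Xc$ be the family of all its clumps. Then $G/\Xc$ has no $K_t$ minor.
\end{lemma}

\begin{proof}
Call a path of $G$ a \emph{link} if its ends lie in distinct clumps and its internal vertices lie in no clump. Distinct clumps are non-adjacent, so each link has at least one internal vertex. The internal vertices have degree $2$, so they have no neighbours outside the link.

Let $M$ be the multigraph whose vertices are the clumps and whose edges are the links. It is obtained from $G/\Xc$ by deleting loops and vertices of degree at most $1$, and by suppressing vertices of degree $2$. Since $t\ge4$, these operations do not destroy a $K_t$ minor.

Suppose then that $M$ has a $K_t$ minor. Choose a spanning tree of each of its $t$ branch sets, and one link between each pair of branch sets. Let $B_i\subseteq V(G)$ be the union of the clumps in the $i$-th branch set and of the interiors of the links in its spanning tree. Let $B_{ij}$ be the interior of the link chosen for the pair $\{i,j\}$. These sets form an induced model of $K_t^{(1)}$ in $G$, a contradiction.
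\end{proof}

\begin{theorem}\label{thm:degree}
Every graph $G\in\Ic_t$ of maximum degree at most $\Delta$ satisfies
\[\bn(G)\le2^{\Delta^{242}}\,\Delta^{81}\,(p(t)+1).\]
\end{theorem}

\begin{proof}
Let $\Fc$ be given by Theorem~\ref{thm:clumps}. Each $F\in\Fc$ is an induced subgraph of $G$, so it belongs to $\Ic_t$. Let $\Xc$ be its family of clumps. By Lemma~\ref{lem:minor}, the multigraph $F/\Xc$ has no $K_t$ minor. Subdividing its edges makes it simple and creates no such minor, so $\bn(F/\Xc)\le p(t)$ by Theorem~\ref{thm:GG}. Lemma~\ref{lem:contract}(3) gives $\bn(F)\le\Delta^{81}(p(t)+1)$, and we conclude by~\eqref{eq:sum}.
\end{proof}

\section{Graphs excluding a topological minor}\label{sec:top}

\subsection{Glueing along small adhesions}

Geniet and Giocanti~\cite[Theorem~1.6]{GG26} bound the basis number of a graph with a tree-decomposition of bounded adhesion whose torsos lie in a monotone class of bounded basis number. They ask whether ``monotone'' can be weakened to ``hereditary''.

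Without a further hypothesis it cannot. For any graph $G$, take a root bag $V(G)$, with one child bag for each pair of vertices. The adhesion is $2$, and all torsos are complete graphs, which have basis number at most $3$. The following variant is what we need.

\begin{proposition}\label{prop:glue}
Let $\Gc$ be a monotone class such that every graph in $\Gc\cap\Ic_t$ has basis number at most $b$. Suppose that $G\in\Ic_t$ has a tree-decomposition of adhesion at most $k$, where $k\ge1$, with all torsos in $\Gc$. Then $\bn(G)=O((b+k^2)k^4)$.
\end{proposition}

The proof follows that of \cite[Theorem~1.6]{GG26}, which builds on work of Boja\'nczyk and Pilipczuk~\cite{BP16}. We use four results from it.

\begin{lemma}[{\cite[Lemma~2.8]{BP16} and \cite[Remark~2.12]{GG26}}]\label{lem:sane}
If a connected graph has a tree-decomposition of adhesion at most $k$, then it has a sane one of adhesion at most $k$ whose torsos are subgraphs of the original torsos.
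\end{lemma}

\begin{lemma}[{\cite[Lemma~6.2 and the proof of Lemma~6.1]{GG26}}]\label{lem:quotient}
Let $(T,\beta)$ be a sane tree-decomposition of a connected graph, of adhesion at most $k$. There is a set $X\subseteq V(T)$ containing the root such that the quotient by $X$ has the following properties.
\begin{enumerate}
\item[(1)] Each marginal graph has a path-decomposition of adhesion at most $2k$, in which every bag consists of a subset of a bag of $(T,\beta)$ and at most $k$ further vertices.
\item[(2)] The adhesions are captured by a family of paths of congestion $O(k^4)$.
\end{enumerate}
\end{lemma}

\begin{theorem}[{\cite[Theorem~3.1]{GG26}}]\label{thm:paths}
Suppose that $G$ has a tree-decomposition whose torsos have basis number at most $b$, and whose adhesions are captured by a family of paths of congestion at most $c$. Then $\bn(G)\le(2c+1)(b+1)$.
\end{theorem}

\begin{theorem}[{Miraftab, Morin and Yuditsky~\cite{MMY26}; see \cite[Theorem~1.9]{GG26}}]\label{thm:pd}
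Suppose that $G$ has a path-decomposition of adhesion at most $k$, where $k\ge2$, in which each bag induces a graph of basis number at most $b$. Then $\bn(G)\le b+O(k\log^2k)$.
\end{theorem}

The additional observation is that marginal graphs of sane decompositions stay in $\Ic_t$. This is where it helps to exclude a subdivided clique.

\begin{lemma}\label{lem:marginal}
Let $G\in\Ic_t$ and $W\subseteq V(G)$. Let $Y_1,\dots,Y_m$ be disjoint, pairwise non-adjacent connected sets that avoid $W$. Let $M$ be obtained from $G[W]$ by making a clique of $N(Y_\ell)\cap W$ for each $\ell$. Then $M\in\Ic_t$.
\end{lemma}

\begin{proof}
Suppose that $M$ has an induced model of $K_t^{(1)}$. Write $B_i$ for the sets representing the vertices of $K_t$, and $B_{ij}$ for those representing the subdivision vertices.

We may assume that each $B_{ij}$ is a single vertex. To see this, take a shortest path in $M[B_{ij}]$ from a vertex with a neighbour in $B_i$ to a vertex with a neighbour in $B_j$. Keep its last vertex as the new $B_{ij}$, and add its other vertices to $B_i$. These have no neighbour in $B_j$, so the model remains induced.

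The sets $B_i$ are pairwise non-adjacent in $M$, so each clique $N(Y_\ell)\cap W$ meets at most one of them. Let $B'_i$ be the union of $B_i$ and of all sets $Y_\ell$ that have a neighbour in $B_i$. We check that the sets $B'_i$ and $B_{ij}$ form an induced model of $K_t^{(1)}$ in $G$.

Consider an edge of $M$ that has an end in $B_i$ and is not an edge of $G$. Both of its ends have a neighbour in some $Y_\ell\subseteq B'_i$. Hence $B'_i$ is connected in $G$, and is adjacent to each $B_{ij}$.

Conversely, suppose that $Y_\ell\subseteq B'_i$ has a neighbour $u$ in another set of the model. Then $u\in W$, and $u$ is adjacent in $M$ to a vertex of $B_i$. So $u$ belongs to one of the sets $B_{ij}$, and no unwanted adjacency arises. This contradicts $G\in\Ic_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
We may assume that $G$ is connected. By Lemma~\ref{lem:sane} and the monotonicity of $\Gc$, we may also assume that the given decomposition $(T,\beta)$ is sane. Let $X$ be given by Lemma~\ref{lem:quotient}. Fix $x\in X$, and let $M$ be its marginal graph in the quotient.

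Consider the children $y$ of $x$ in the quotient. Their components $\alpha(y)$ are connected, disjoint and pairwise non-adjacent, and they avoid $V(M)$. The neighbourhood of $\alpha(y)$ is $\sigma(y)$. So Lemma~\ref{lem:marginal} gives $M\in\Ic_t$.

Next, let $A\subseteq V(M)$ be contained in a bag $\beta(z)$ of the original decomposition. We claim that $M[A]$ is a subgraph of the torso of $z$. Let $uv$ be an edge of $M[A]$ that is not an edge of $G$. Then $\{u,v\}$ lies in an adhesion of $(T,\beta)$, and hence in the bag of some node other than $z$. It therefore lies in the bag of a neighbour of $z$ in $T$, so $uv$ is an edge of the torso of $z$. Thus $M[A]\in\Gc\cap\Ic_t$, and $\bn(M[A])\le b$.

By~\eqref{eq:apex}, each bag of the path-decomposition in Lemma~\ref{lem:quotient}(1) induces a subgraph of $M$ of basis number at most $b+2k$. Theorem~\ref{thm:pd} gives $\bn(M)\le b+O(k^2)$. The torso of $x$ in the quotient has at most $k$ further vertices, so by~\eqref{eq:apex} it also has basis number at most $b+O(k^2)$. We conclude by Lemma~\ref{lem:quotient}(2) and Theorem~\ref{thm:paths}.
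\end{proof}

\subsection{Structure theorem and proof of Theorem~\ref{thm:main}}

Let $\Gc_a$ be the class of graphs that either have no $K_a$ minor, or have at most $a$ vertices of degree greater than $a$. This class is monotone.

\begin{theorem}[{Grohe and Marx~\cite[Theorem~4.1]{GM15}}]\label{thm:GM}
For every $s$ there is $a\ge2$ such that every graph with no $K_s$ topological minor has a tree-decomposition of adhesion at most $a$ with all torsos in $\Gc_a$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t=\max(|H|,4)$, so that $G\in\Ic_t$, and let $a$ be given by Theorem~\ref{thm:GM}. Consider any $F\in\Gc_a\cap\Ic_t$. If $F$ has no $K_a$ minor, then $\bn(F)\le p(a)$. Otherwise, deleting at most $a$ vertices from $F$ leaves a graph in $\Ic_t$ of maximum degree at most $a$. In this case Theorem~\ref{thm:degree} and~\eqref{eq:apex} give
\[\bn(F)\le2^{a^{242}}a^{81}(p(t)+1)+2a.\]
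Apply Proposition~\ref{prop:glue} with $\Gc=\Gc_a$, with $k=a$, and with $b$ the larger of these two bounds. Since $a$ depends only on $s$ and $p$ is a polynomial, the result follows.
\end{proof}

Corollary~\ref{cor:char} follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:necessary}.

\section{The bounded clique-width case}\label{sec:cw}

We prove Theorem~\ref{thm:cw} by generating the cycle space with a sparse family of $4$-cycles and one subgraph of bounded treewidth.

A \emph{layout} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. For a node $x$, let $V_x$ be the set of leaves below $x$. The \emph{$x$-classes} partition $V_x$ according to the neighbourhood outside $V_x$. If $G$ has clique-width at most $k$ (see~\cite{CO00}), then it has a layout with at most $k$ classes at every node. Such a layout is given by the disjoint unions of a $k$-expression, since vertices with the same label in a subexpression have the same neighbours outside it.

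We also use Vatshelle's theorem on maximum matching width~\cite{Vat12}, in the following form. If a graph has a layout in which, for every node $x$, the edges leaving $V_x$ can be covered by at most $m$ vertices, then its treewidth is at most $3m$.

\begin{proposition}\label{prop:cw}
Let $G$ have clique-width at most $k$. There are a family $\Qc$ of $4$-cycles of congestion at most $8$, and a subgraph $F$ of treewidth at most $9k$, such that $Z(G)=\mathrm{span}(\Qc)+Z(F)$.
\end{proposition}

\begin{proof}
Fix a layout with at most $k$ classes at each node. If $y$ is an ancestor of $x$, then every $x$-class is contained in a $y$-class. So any two classes, of any nodes, are disjoint or nested. We can therefore order $V(G)$ linearly so that every class is an interval. The words first, last and consecutive refer to this order.

Let $u,u'$ be consecutive vertices, and let $x(u,u')$ be the lowest node at which they lie in the same class. Such a node exists because the root has a single class. Put
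\[N(u,u')=N(u)\setminus V_{x(u,u')}=N(u')\setminus V_{x(u,u')}.\]
If this set is non-empty, list it in order as $w_1,\dots,w_m$, and write $w(u,u')=w_1$. Add to $\Qc$ the cycles $uw_iu'w_{i+1}$ for $1\le i<m$.

Each consecutive pair contributes at most two cycles through any given edge, and only through edges with an end in the pair. The two ends of an edge belong to at most four consecutive pairs. So $\Qc$ has congestion at most $8$.

Let $F$ be the spanning subgraph of $G$ with the following edges:
\begin{enumerate}
\item[(i)] the edges from $w(u,u')$ to $u$ and to $u'$, for each consecutive pair with $N(u,u')\ne\varnothing$;
\item[(ii)] the edge between the first vertices of $P$ and $Q$, whenever $y,z$ are siblings and $P,Q$ are a $y$-class and a $z$-class that are adjacent.
\end{enumerate}
The edge in (ii) exists because two such classes are completely joined.

\begin{claim}
We have $Z(G)=\mathrm{span}(\Qc)+Z(F)$.
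\end{claim}

\begin{claimproof}
Let $L$ be the subspace of $\Ff_2^{E(G)}$ spanned by $\Qc$ and by the single edges of $F$. We show that $L$ contains every edge $uv$ of $G$. Let $y,z$ be the siblings with $u\in V_y$ and $v\in V_z$. Let $P$ be the $y$-class of $u$, and $Q$ the $z$-class of $v$.

Suppose that $u$ is not first in $P$. Its predecessor $u^-$ lies in $P$, so $x(u^-,u)$ is $y$ or a descendant of $y$. Hence $v\in N(u^-,u)$. With $w=w(u^-,u)$, the vector
\[uv+u^-v+uw+u^-w\]
is a sum of members of $\Qc$, possibly the empty sum. The edges $uw$ and $u^-w$ are in $F$, so $uv+u^-v\in L$. We can likewise replace $v$ by its predecessor in $Q$. Repeating these steps leads to an edge of type (ii), and so $uv\in L$.

Thus every $C\in Z(G)$ is the sum of an element of $\mathrm{span}(\Qc)$ and a subset of $E(F)$. That subset is itself a sum of two elements of $Z(G)$, so it belongs to $Z(F)$.
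\end{claimproof}

For a node $a$, let $S_a$ contain, for each $a$-class, its first vertex, its last vertex, and its first neighbour outside $V_a$ if there is one. Then $|S_a|\le3k$.

\begin{claim}
Every edge of $F$ that leaves $V_a$ has an end in $S_a$.
\end{claim}

\begin{claimproof}
For an edge of type (ii), the end in $V_a$ is the first vertex of a class of $a$ or of an ancestor of $a$. It is therefore first in its $a$-class.

Now consider an edge $uw$ of type (i). Here $u$ belongs to a consecutive pair with associated node $x$, and $w$ is the first neighbour of $u$ outside $V_x$.

Suppose that $u\in V_a$ and $w\notin V_a$. Then $x$ and $a$ are comparable. If $V_x\subseteq V_a$, then $w$ is also the first neighbour of $u$ outside $V_a$, so $w\in S_a$. Otherwise $x$ is a proper ancestor of $a$. The other member of the pair is then not in the $a$-class of $u$, so $u$ is first or last in that class.

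Suppose instead that $w\in V_a$ and $u\notin V_a$. Then $V_a$ and $V_x$ are disjoint. The whole $a$-class of $w$ consists of neighbours of $u$ outside $V_x$, so $w$ is first in this class.
\end{claimproof}

By Vatshelle's theorem, $F$ has treewidth at most $9k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
Graphs of treewidth $k$ have basis number $O(k^5)$ by \cite[Corollary~1.8]{GG26}. Proposition~\ref{prop:cw} therefore gives $\bn(G)\le8+\bn(F)=O(k^5)$.
\end{proof}

\section{Further discussion}\label{sec:discussion}

\paragraph{Bounds}
The dependence on $|H|$ in Theorem~\ref{thm:main} and on $k$ in Theorem~\ref{thm:cw} must be at least logarithmic. Indeed, there are $n$-vertex cubic graphs of girth $\Omega(\log n)$, and these have basis number $\Omega(\log n)$~\cite{Sch81}. They have clique-width at most $n$, no $K_5$ topological minor, and no induced minor on $n+1$ vertices.

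\paragraph{Hereditary classes}
We know of no example showing that the dependence on $s$ in Theorem~\ref{thm:main} is needed. This suggests the following.

\begin{conjecture}\label{conj}
For every graph $H$, the graphs that exclude $H$ as an induced minor have bounded basis number.
\end{conjecture}

With Lemma~\ref{lem:necessary}, this would characterise all hereditary classes of bounded basis number. Our method does not prove it, even for graphs with no $K_{s,s}$ subgraph. The difficulty comes from many adjacent vertices of large degree that cannot be separated by small sets. Each application of Lemma~\ref{lem:two} doubles the number of subgraphs, so we cannot afford to bring unbounded degrees down to $13$. Contracting an edge between two such vertices does not help either, since we then lose control of the congestion on that edge.

\paragraph{Subgraphs of large girth}
Conjecture~\ref{conj} has an extremal consequence that may be a useful test. Let $G$ have $n$ vertices and basis number at most $b$, where $b\ge1$. Let $F$ be a spanning subgraph of girth at least $2b$ that omits $h$ edges of $G$. In an optimal basis, at most $bh$ elements use an omitted edge. Each of the others has at least $2b$ edges, all in $F$, so there are at most $|E(F)|/2$ of them. Since $\dim Z(G)\ge|E(F)|-n$, we obtain
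\[|E(F)|\le2n+2bh.\]
We do not know whether such an inequality holds in every class that excludes an induced minor. It says that a dense graph of large girth cannot be placed in such a class by adding only a few edges.

\end{document}
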